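# A short proof of the persistence–extinction theorem for stochastic patch models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hening, Nguyen and Yin proved that a density-dependent population dispersing among $n$ patches in a random environment persists if the Lyapunov exponent $r$ of the linearized system is positive, and dies out at rate $r$ if it is negative. We give a short proof of both statements under the original hypotheses, with exponential in place of polynomial convergence. Using the transposed linear equation, we write down a function $V$ that is within a bounded distance of the logarithm of the total population and whose drift under the linearized dynamics is exactly $r$. Both halves of the theorem then follow from one application of Itô's formula, as they do for a single patch.

## 1. Introduction

### The theorem

Let $B$ be a Brownian motion in $\mathbb R^n$ with covariance matrix $\Sigma=(\sigma_{ij})$, and consider

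$$
dX_i=\Big(X_i\big(a_i-b_i(X_i)\big)+\sum_{j}D_{ji}X_j\Big)dt+X_i\,dB_i,\qquad i=1,\dots,n. \tag{1}
$$

Write $|x|=\sum_i |x_i|$, $\mathbf 1=(1,\dots,1)$, and

$$
K=[0,\infty)^n\setminus\{0\},\qquad O=(0,\infty)^n,\qquad \Delta=\{x\in K:|x|=1\}.
$$

The hypotheses are those of [HNY].

* **(H1)** Each $b_i:[0,\infty)\to\mathbb R$ is locally Lipschitz with $b_i(0)=0$. There are $\gamma,M>0$ such that $\sum_i x_i(b_i(x_i)-a_i)>\gamma|x|$ for all $x\in K$ with $|x|\ge M$.
* **(H2)** $D$ is irreducible, with nonnegative off-diagonal entries and zero row sums.
* **(H3)** $\Sigma$ is nonsingular.

The $b_i$ need not be monotone or nonnegative. With $A=\operatorname{diag}(a)+D^\top$, the linearization of (1) at $0$ is

$$
d\mathcal X=A\mathcal X\,dt+\operatorname{diag}(\mathcal X)\,dB. \tag{2}
$$

The direction $\mathcal X/|\mathcal X|$ is a Feller process on the compact set $\Delta$. Let $\nu$ be an invariant probability measure for it. (It is unique by [ERSS], but we do not use this.) The *stochastic growth rate* is

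$$
r=\int_\Delta\Big(\langle a,y\rangle-\tfrac12\langle y,\Sigma y\rangle\Big)\nu(dy).
$$

Put $\sigma^2=\max_i\sigma_{ii}$ and $\theta=r/\sigma^2$. By convexity, $\langle y,\Sigma y\rangle\le\sigma^2$ on $\Delta$. Let $X^x$ be the solution of (1) started at $x$, let $P_t$ be its transition kernel, and let $\|\mu-\mu'\|=\sup_S|\mu(S)-\mu'(S)|$. The letter $C$ denotes constants that may change from line to line.

**Theorem.** *Assume (H1)–(H3).*

**(a)** *If $r>0$, then $X$ has a unique invariant probability measure $\pi$ on $K$. It is equivalent to Lebesgue measure on $O$, and there are $C,\kappa>0$ such that*

$$
\|P_t(x,\cdot)-\pi\|\le C\big(|x|+|x|^{-\theta}\big)e^{-\kappa t}\qquad(x\in K,\ t>0). \tag{3}
$$

*For every $x\in K$, every $\pi$-integrable $f$ and every $\varepsilon>0$, almost surely*

$$
\lim_{T\to\infty}\frac1T\int_\varepsilon^T f(X^x(t))\,dt=\int f\,d\pi. \tag{4}
$$

*Hence (4) also holds with $\varepsilon=0$ whenever the integral converges at $t=0$.*

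**(b)** *If $r<0$, then for every $x\in K$ and every $i$, almost surely $\lim_{t\to\infty}t^{-1}\ln X_i^x(t)=r$.*

This contains the main result of [HNY], Theorems 2.1 and 2.2, where the rate in (3) is $o(t^{-q})$ for every $q$. Two provisos are left implicit there: $x\neq0$ in (b), and convergence of the integral at $t=0$ in (4). Both are necessary (Section 5).

### Previous proofs

The proof in [HNY] works in polar coordinates. For persistence it uses ergodicity of the direction process, a finite-time approximation by (2), a case analysis for a discrete skeleton, and a polynomial ergodic theorem. For extinction it uses a multidimensional comparison theorem, continuity of $r$ in the coefficients, the recurrence–transience dichotomy, and limits of occupation measures.

The shortest later route I know is to apply the general theory of average Lyapunov functions to $\ln|x|$ in polar coordinates. For persistence, including exponential convergence, this theory is due to Benaïm [Be] and Hening and Nguyen [HN]; see [BS] for its use at an equilibrium. General extinction criteria were given by Földes and Stacy [FS] and streamlined by Nguyen and Nguyen [NN].

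All these arguments face the same difficulty. The drift of $\ln|x|$ near $0$ has the sign of $r$ only on average, and this averaged information must be transferred to the nonlinear process over long time windows.

### What is new

The contribution is a proof in which this difficulty does not arise. We replace $\ln|x|$ by

$$
V(x)=\int_\Delta\ln\langle v,x\rangle\,\mu(dv)
$$

for a suitable probability measure $\mu$, and obtain the exact identity

$$
dV(X)=\Big(r-\sum_i p_i(X)\,b_i(X_i)\Big)dt+\sum_i p_i(X)\,dB_i,
$$

where $p(x)$ is a probability vector. This has the same form as the equation for $\ln X$ in a single patch.

Correcting the logarithm by a bounded function of the direction is a classical idea. The corrector is usually obtained by solving an elliptic or hypoelliptic equation; see [Ba, CH] for methods of this type. The formula for $V$ is a continuous-time version of Benoist and Quint's solution of the cohomological equation for random matrix products [BQ, §4.3]. Without noise, $V$ is the logarithm of Fisher's total reproductive value. Our observation is that for (2), the construction of $V$ and its comparison with $\ln|x|$ take only a few lines, and that the resulting identity proves the whole nonlinear theorem.

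We use no result of [HNY] or [ERSS], no persistence or extinction theory, and no mixing property of the direction process. Besides textbook stochastic calculus and Birkhoff's theorem, we need only the following standard result.

**Harris' theorem** [HMS, Theorem 1.5]. *Let $P_t$ be a Markov semigroup on a Polish space. Let $W\ge0$ be measurable, with $P_tW\le e^{-\alpha t}W+C$ for some $\alpha>0$ and all $t\geq 0$. Suppose that for every $R$,*

$$
\sup_{W(x),W(y)\le R}\|P_1(x,\cdot)-P_1(y,\cdot)\|<1 .
$$

*Then there is a unique invariant probability measure $\pi$, and $\|P_t(x,\cdot)-\pi\|\le C'(1+W(x))e^{-\kappa t}$ for some $C',\kappa>0$.*

## 2. Two routine lemmas

The generators of (2) and (1) are

$$
L_0=\sum_{i,j}A_{ij}x_j\partial_i+\tfrac12\sum_{i,j}\sigma_{ij}x_ix_j\partial_i\partial_j,
\qquad L=L_0-\sum_i b_i(x_i)\,x_i\partial_i .
$$

By (H1) and (H2),

$$
L|x|=\sum_i x_i\big(a_i-b_i(x_i)\big)\le C-\gamma|x|. \tag{5}
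$$

Applying (H1) on the coordinate axes shows that each $b_i$ is bounded below.

**Lemma 1.** *Equation (1) has a unique global solution from each $x\in[0,\infty)^n$, and it depends continuously on $x$, path by path. For $x\in K$ we have $X(t)\in O$ for all $t>0$. Moreover, almost surely on the event $\{\sup_t|X(t)|<\infty\}$,*

$$
\min_i\ln X_i(s+1)\ge\ln|X(s)|-o(s)\qquad(s\to\infty). \tag{6}
$$

*The same holds for (2), and for (2) with $A^\top$ in place of $A$.*

*Proof.* Let $N\ge0$ be the off-diagonal part of $A$, and let $g_i(u)=A_{ii}-\sigma_{ii}/2-b_i(u)$. Fix $s\ge0$, and put $w(t)=B(t)-B(s)$ and $Z_i=e^{-w_i}X_i$. By Itô's formula, (1) for $t\geq s$ is equivalent to the ordinary differential equation

$$
\dot Z_i=g_i(e^{w_i}Z_i)\,Z_i+\sum_jN_{ij}e^{w_j-w_i}Z_j .
$$

The right side is locally Lipschitz in $Z$. It is nonnegative when $Z\ge0$ and $Z_i=0$, so the orthant is invariant. The $g_i$ are bounded above, so Gronwall's inequality excludes blow-up. Taking $s=0$ gives existence, uniqueness and continuous dependence.

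Let $\omega_s$ and $k_s$ be the maxima of $|w_i(t)|$ and $|g_i(X_i(t))|$, respectively, over all $i$ and $t\in[s,s+1]$. On this interval, $\tilde Z(t)=e^{k_s(t-s)}Z(t)$ satisfies $\tilde Z'\ge e^{-2\omega_s}N\tilde Z$ coordinatewise. Integrating and iterating gives

$$
\tilde Z(s+\eta)\ge\sum_{m=0}^{n-1}\frac{(\eta e^{-2\omega_s})^m}{m!}N^mX(s)\qquad(0<\eta\le1).
$$

By irreducibility, all entries of $\sum_{m<n}N^m/m!$ are at least some $c_0>0$. Hence

$$
X_i(s+\eta)\ge c_0\,\eta^{n-1}e^{-k_s-2n\omega_s}|X(s)| .
$$

Taking $s=0,1,2,\dots$ proves positivity. Taking $\eta=1$ proves (6), since $k_s$ is bounded on a bounded path and $B(t)/t\to0$ gives $\omega_s=o(s)$. The argument applies unchanged with $b=0$ and either $A$ or $A^\top$. ∎

**Lemma 2.** *For $t>0$ and $x\in K$, the measure $P_t(x,\cdot)$ is equivalent to Lebesgue measure on $O$. The map $x\mapsto P_t(x,\cdot)$ is continuous on $K$ in total variation.*

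*Proof.* First let $x\in O$ and $z=(\ln x_i)_i$. The process $\xi=(\ln X_i)_i$ solves $d\xi=\Sigma F(\xi)\,dt+dB$ for a locally Lipschitz $F$, by (H3). Apply Girsanov's theorem up to the exit time from a ball, and let the radius tend to infinity. Since neither $\xi$ nor $z+B$ explodes, monotone convergence shows that the law $Q_z$ of $\xi(t)$ is

$$
Q_z(S)=\mathbb E\big[1_S(z+B(t))\,R_z\big],
$$

where

$$
R_z=\exp\Big(\int_0^t\langle F(z+B),dB\rangle-\frac12\int_0^t\langle F,\Sigma F\rangle(z+B)\,ds\Big)>0 .
$$

Thus $Q_z$ is equivalent to Lebesgue measure, and $\mathbb ER_z=1$. The map $z\mapsto R_z$ is continuous in probability, hence in $L^1$ by Scheffé's lemma. Since translation is continuous in $L^1(\mathbb R^n)$,

$$
\|Q_{z+y}-Q_z\|\le\mathbb E|R_{z+y}-R_z|+\|Q_z(\,\cdot-y)-Q_z\|\longrightarrow0\qquad(y\to0).
$$

This proves both claims on $O$. They extend to $K$ by the identity $P_t(x,\cdot)=\mathbb E\,P_{t/2}(X^x(t/2),\cdot)$, Lemma 1 and dominated convergence. ∎

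## 3. The function $V$

**Proposition 3.** *There is a smooth function $V:O\to\mathbb R$ such that*

1. *$p(x):=(x_i\partial_iV(x))_i$ belongs to $\Delta$ for every $x\in O$;*
2. *$V(x)-\ln|x|$ is bounded on $O$;*
3. *$L_0V=r$ on $O$.*

*Proof.* **Step 1: a function with constant drift.** For $v\in K$ and $x\in O$, let $q=(v_ix_i/\langle v,x\rangle)_i\in\Delta$. Applying $L_0$ to $x\mapsto\ln\langle v,x\rangle$ gives

$$
G(v,x)=\frac{\langle v,Ax\rangle}{\langle v,x\rangle}-\frac12\langle q,\Sigma q\rangle .
$$

This expression is unchanged if we exchange $v$ and $x$ and transpose $A$. So let $U$ solve

$$
dU=A^\top U\,dt+\operatorname{diag}(U)\,dB,\qquad U(0)=\mathbf 1 .
$$

For fixed $x\in O$, Itô's formula shows that $\ln\langle U,x\rangle$ has drift $G(U,x)=G(U/|U|,x)$, and that its martingale part has bounded integrand.

Let $\mu_T$ be the law of $U(t)/|U(t)|$, averaged over $t\in[0,T]$. Taking expectations for $x$ and for $\mathbf 1$, and subtracting, gives

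$$
\int_\Delta\big(G(v,x)-G(v,\mathbf 1)\big)\mu_T(dv)
=\frac1T\,\mathbb E\left[\ln\frac{\langle U(T),x\rangle}{|U(T)|}-\ln\frac{\langle U(0),x\rangle}{|U(0)|}\right].
$$

Both ratios lie between $\min_i x_i$ and $\max_i x_i$, so the right side tends to $0$ as $T\to\infty$.

Since $\Delta$ is compact, $(\mu_T)$ has a weak limit point $\mu$ as $T\to\infty$. The function $G(\cdot,x)$ is continuous on $\Delta$, so

$$
\int G(v,x)\,\mu(dv)=\int G(v,\mathbf 1)\,\mu(dv)=:\lambda\qquad\text{for every }x\in O .
$$

Define

$$
V(x)=\int_\Delta\ln\langle v,x\rangle\,\mu(dv).
$$

We may differentiate under the integral because $\langle v,x\rangle\ge\min_i x_i>0$. This gives $L_0V=\lambda$ and $p(x)=\int q\,d\mu\in\Delta$, which is assertion 1.

**Step 2: comparison with $\ln|x|$.** The equation $L_0V=\lambda$ reads

$$
\sum_{i\ne j}A_{ij}x_j\,\partial_iV(x)=\lambda-\sum_iA_{ii}\,p_i(x)+\frac12\int\langle q,\Sigma q\rangle\,d\mu .
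$$

The right side is bounded, and every term on the left is nonnegative. Hence there is a constant $C_0$ such that

$$
\partial_iV(x)\le C_0/x_j\qquad\text{whenever }i\neq j\text{ and }A_{ij}>0. \tag{7}
$$

Let $m=\max_k x_k$. If $x\ne m\mathbf 1$, irreducibility provides $i,j$ with $x_i<m=x_j$ and $A_{ij}>0$. By (7), raising $x_i$ to $m$ increases $V$ by at most $C_0$. After at most $n-1$ such moves we reach $m\mathbf 1$, where $V=\ln m$. Since $V$ is nondecreasing in each coordinate,

$$
\ln m-(n-1)C_0\le V(x)\le\ln m .
$$

As $m\le|x|\le nm$, this proves assertion 2.

**Step 3: $\lambda=r$.** By invariance and Lemma 1, $\nu$ is carried by $O$. Start (2) with law $\nu$. The drift of $\ln|\mathcal X|$ is $\langle a,y\rangle-\frac12\langle y,\Sigma y\rangle$ at $y=\mathcal X/|\mathcal X|$, and the drift of $V(\mathcal X)$ is $\lambda$. Both martingale parts have bounded integrands. Therefore

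$$
\mathbb E\big[V(\mathcal X(t))-\ln|\mathcal X(t)|\big]=\int V\,d\nu+(\lambda-r)t .
$$

The left side is bounded by Step 2, so $\lambda=r$. ∎

## 4. Proof of the theorem

Put $\beta(x)=\sum_ip_i(x)b_i(x_i)$. Since $p(x)\in\Delta$, the function $\beta$ is bounded on bounded subsets of $O$, and $\beta(x)\to0$ as $x\to0$. Proposition 3 and Itô's formula give

$$
dV(X)=\big(r-\beta(X)\big)dt+\langle p(X),dB\rangle. \tag{8}
$$

Thus, for $\varphi\in C^2(\mathbb R)$,

$$
L\varphi(V)=\varphi'(V)(r-\beta)+\tfrac12\varphi''(V)\langle p,\Sigma p\rangle. \tag{9}
$$

Suppose $r\ne0$, and let $H=e^{-\theta V}$ and $c=r^2/(4\sigma^2)$. By Proposition 3, $H$ lies between two positive multiples of $|x|^{-\theta}$. By (9),

$$
LH\le\big(-\theta r+\theta\beta+\tfrac12\theta^2\sigma^2\big)H=(-2c+\theta\beta)H .
$$

So, for either sign of $r$, there is $\delta>0$ such that

$$
LH\le-cH\qquad\text{on }\{x\in O:|x|\le\delta\}. \tag{10}
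$$

### (a) Persistence

Here $\theta>0$, so $H$ blows up at the origin. Choose a smooth $\varphi\ge0$ with $\varphi(u)=e^{-\theta u}$ for $u\le0$ and $\varphi(u)=0$ for $u\ge1$. Set

$$
W(x)=|x|+\varphi(V(x)),\qquad x\in O .
$$

The function $(L+c)\varphi(V)$ is nonpositive for small $|x|$ by (10), vanishes for large $|x|$, and is bounded in between by (9). Together with (5), this gives $LW\le C-\alpha W$, where $\alpha=\min(c,\gamma)$. Itô's formula for $e^{\alpha t}W(X(t))$, localization and Fatou's lemma yield

$$
P_tW\le e^{-\alpha t}W+C/\alpha .
$$

Each sublevel set of $W$ lies in a compact set $J=\{x\in K:1/R\le|x|\le R\}$. By Lemma 2, the function $\|P_1(x,\cdot)-P_1(y,\cdot)\|$ is continuous and less than $1$ on $J\times J$. Its maximum there is therefore less than $1$.

Harris' theorem on $O$ now gives an invariant probability measure $\pi$. Since $1+W\le C(|x|+|x|^{-\theta})$, it also gives (3) for $x\in O$. By the continuity in Lemma 2, (3) extends to $x\in K$, which implies uniqueness on $K$. Lemma 2 also shows that $\pi=\pi P_1$ is equivalent to Lebesgue measure on $O$.

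Being the unique invariant probability measure, $\pi$ is ergodic. By Birkhoff's theorem, (4) holds with $\varepsilon=0$ for $\pi$-almost every starting point. For any $x\in K$ and $\varepsilon>0$ we have $P_\varepsilon(x,\cdot)\ll\pi$, so the Markov property at time $\varepsilon$ gives (4). ∎

### (b) Extinction

Here $\theta<0$, so $H$ vanishes at the origin. Let $h(x)=\mathbb P(X^x(t)\to0)$ for $x\in K$.

Start from $x\in O$ with $|x|<\delta$, and let $\tau$ be the first time that $|X|=\delta$. By (10), the process $e^{c(t\wedge\tau)}H(X(t\wedge\tau))$ is a nonnegative supermartingale. Its paths are almost surely bounded, so $X(t)\to0$ on $\{\tau=\infty\}$. The maximal inequality gives

$$
\mathbb P(\tau<\infty)\le C(|x|/\delta)^{|\theta|}.
$$

Hence $h(x)\ge\frac12$ for all sufficiently small $x\in O$.

Since $h=P_1h$, Lemma 2 shows that $h$ is continuous and strictly positive on $K$. By continuity, $h\ge\frac12$ near the origin in $K$. It follows that

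$$
\inf\{h(x):x\in K,\ |x|\le R\}>0\qquad\text{for every }R>0. \tag{11}
$$

Now start from any $x\in K$. By (5), $\sup_t\mathbb E|X(t)|<\infty$. Fatou's lemma then gives $\liminf_{k\to\infty}|X(k)|<\infty$ almost surely, and (11) gives $\limsup_k h(X(k))>0$. But Lévy's zero–one law says that $h(X(k))$ converges to the indicator of $\{X(t)\to0\}$. Therefore $X(t)\to0$ almost surely.

Finally, integrate (8) over $[1,t]$. We have $\beta(X(t))\to0$. The martingale term is $o(t)$, because its quadratic variation is at most $\sigma^2t$. Thus $V(X(t))/t\to r$, and so $t^{-1}\ln|X(t)|\to r$. By (6),

$$
\ln|X(t-1)|-o(t)\le\ln X_i(t)\le\ln|X(t)|,
$$

and hence $t^{-1}\ln X_i(t)\to r$ for every $i$. ∎

## 5. Remarks

Nothing in this section is needed for the proof above.

**The two provisos.** The solution started at $0$ stays there, so (b) requires $x\ne0$. For (4), let $n\ge3$ and $f(y)=|y-x|^{-2}$. By Fubini's theorem, $f$ is $\pi$-integrable for Lebesgue-almost every $x\in O$. The law of the iterated logarithm gives $|X^x(t)-x|^2=O(t\ln\ln(1/t))$ as $t\downarrow0$, so $\int_0^1f(X^x(t))\,dt=\infty$ almost surely. Thus $\varepsilon=0$ cannot be allowed unconditionally. It is allowed, for example, when $f$ is bounded near the starting point.

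**Degenerate noise.** Nonsingularity of $\Sigma$ was used only in Lemma 2. Proposition 3, identity (8) and the drift inequalities hold for every $\Sigma$, with $\sigma^2$ any positive upper bound for the $\sigma_{ii}$. In particular, $r$ never depends on the choice of $\nu$.

**The critical case.** The case $r=0$ was left open in [HNY]. Nguyen and Strickler [NS] proved extinction in time average when $b_i>0$ on $(0,\infty)$, by showing that $K$ carries no invariant probability measure. Formula (9) gives this non-existence without any sign condition on the $b_i$.

**Corollary.** *Under (H1)–(H3), there is an invariant probability measure on $K$ if and only if $r>0$.*

*Proof.* By the theorem, only $r=0$ remains. Let $s_0=\min_{y\in\Delta}\langle y,\Sigma y\rangle>0$. By (H1) and Proposition 3, $|\beta|\le C_1e^V$ on $\{V\le0\}$ for some $C_1$. Fix $k>\max(1,C_1/s_0)$, and take $\varphi\in C^2(\mathbb R)$ with $\varphi'(u)=-(1-ke^u)_+^2$. By (9), the function $\psi=L\varphi(V)$ is bounded and

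$$
\psi\ge(ks_0-C_1)\,e^V(1-ke^V)_+ .
$$

Suppose $\pi$ is an invariant probability measure on $K$. Lemma 2 gives $\int\psi\,d\pi>0$. For the stationary process, $\varphi(V(X(1)))-\varphi(V(X(0)))$ is integrable with mean $\int\psi\,d\pi$, since $\psi$ and $\varphi'$ are bounded. But an integrable difference of two identically distributed random variables has mean zero: truncate both at $\pm m$ and use dominated convergence. This is a contradiction. ∎
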